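\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\m}{^{-1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\angles}[1]{\langle #1 \rangle}
\newcommand{\set}[1]{\{ #1 \}}
\newcommand{\newword}[1]{\textsl{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{re}
\DeclareMathOperator{\im}{im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Minkowski functions of ideal polygons]{Minkowski functions of ideal polygons:\\
a short proof of Panti's theorem}
\author{Claude}
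\date{Autonomous unpublished manuscript}


\begin{abstract}
The reflections in the walls of an ideal hyperbolic $m$-gon define a selfmap $B$ of the unit circle. Panti proved, for polygons of a certain arithmetic type, that $B$ is conjugate to $z\mapsto z^{-(m-1)}$ by an essentially unique homeomorphism. This homeomorphism takes the points of degree $\le2$ over $\Qbb(i)$ onto the roots of unity, is singular, and has H\"older exponent $\log(m-1)/M$, where $M$ is the supremum of the mean free paths of periodic billiard trajectories.

We give a short self-contained proof, which needs neither a symbolic model, nor ergodic theory, nor the Berger-Wang theorem. Apart from its arithmetical part, the proof applies to every ideal polygon. It also shows that the conjugacy has a finite nonzero derivative at no point, and that the above exponent is always the best one.
\end{abstract}

\thanks{\emph{2020 Math.~Subj.~Class.}: 37D40; 37E10; 11J70.}

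\maketitle

\section{Introduction}\label{sec1}

The Minkowski question mark function turns the Farey map into a piecewise-linear one, and in doing so turns quadratic irrationals into rationals. The price is a loss of regularity: the function is singular, and its H\"older exponent is governed by the golden ratio~\cite{denjoy}, \cite{salem}. Boca and Linden~\cite{bocalinden} found the same behaviour for even continued fractions, which underlie Romik's dynamics on pythagorean triples~\cite{romik}. In~\cite{panti} Panti placed this example in an infinite family, arising from hyperbolic billiards.

Let $D$ be a polygon in the Poincar\'e disk of curvature $-1$, with $m\ge3$ ideal vertices $\theta_0,\ldots,\theta_{m-1}\in S^1$, listed counterclockwise and indexed modulo~$m$. Let $I_a$ be the closed counterclockwise arc from $\theta_a$ to $\theta_{a+1}$, and $l_a$ the wall of $D$ with the same endpoints. The reflection in $l_a$ is given by a real $2\times2$ matrix $A_a$ of determinant $-1$, and we let $B:S^1\to S^1$ act as $A_a$ on $I_a$. We write
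\[
d=m-1,\qquad T(z)=z^{-d},\qquad \zeta=\exp(2\pi i/m),\qquad \Sigma=\set{A_0,\ldots,A_{m-1}}.
\]
The \newword{mean free path} of a periodic billiard trajectory in $D$ is its length divided by the number of its bounces, and $M$ is the supremum of these ratios. Here is the main result of~\cite{panti}, in the form in which we prove it.

\begin{theorem}\label{main}
The following statements hold.
\begin{itemize}
\item[(i)] There is a homeomorphism $\Phi$ of $S^1$ with $\Phi\circ B=T\circ\Phi$. The homeomorphisms with this property are precisely the $2m$ maps $\sigma\mapsto\zeta^k\Phi(\sigma)^{\pm1}$.
\item[(ii)] Assume that the vertices of $D$ form a unimodular partition or, more generally, that $D$ is integral (Definition~\ref{integral}). Then $\Phi$ maps the set of points of degree $\le2$ over $\Qbb(i)$ onto the torsion subgroup of $S^1$. It maps $S^1\cap\Qbb(i)$ onto the direct sum of $\angles{\zeta}$ and the Pr\"ufer $p$-groups with $p\mid d$.
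\item[(iii)] At no point does $\Phi$ have a finite nonzero derivative. In particular, $\Phi'=0$ almost everywhere.
\item[(iv)] We have $M=2\log\rho(\Sigma)>0$, where $\rho(\Sigma)$ is the joint spectral radius. The map $\Phi$ is H\"older continuous of exponent $\alpha=(\log d)/M$, and of no larger exponent.
\end{itemize}
\end{theorem}

This covers~\cite[Theorems~9.2, 10.1, 10.5]{panti} and the formula for $M$ in~\cite[Theorem~10.4]{panti}. Unimodularity is a standing assumption there. We need it only in~(ii), where some hypothesis is unavoidable, since the vertices are always sent to roots of unity. Statement~(iii) is proved in~\cite{panti} in its almost-everywhere form, and the optimality of~$\alpha$ under the assumption that the supremum $M$ is attained. Whether it is always attained for unimodular tables is left open in that paper; we neither settle nor use this.

The original proof passes through arithmetic triangle groups, the de Sitter space, and a symbolic description of the cyclic order. It then uses units of quadratic orders for~(ii), an infinite invariant measure and Thaler's ergodicity theorem for~(iii), and the Berger-Wang theorem for~(iv). None of this is needed here. We take for granted only linear algebra, calculus, the basic facts on isometries of the hyperbolic plane, and Lebesgue's theorem on the differentiability of monotone functions.

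After fixing notation in~\S\ref{sec2}, we show in~\S\ref{sec3} that $B$ expands arcs, and we relate periodic trajectories to matrix products. Each statement of the theorem then follows from one short argument. All four arguments have ancestors, and our contribution lies in seeing that they suffice.
\begin{enumerate}
\item In~\S\ref{sec4} we treat rational and quadratic points together, by counting the forms of given discriminant whose outer coefficients have opposite signs. The count goes back to Lagrange; see Northshield~\cite{northshield} for a modern version. The step in which a point is separated infinitely often from its conjugate also appears, for uniformly expanding algorithms, in Lukyanenko and Vandehey~\cite{lv}. Other proofs for the Romik map are given by~\cite{panti09} and~\cite{chakim}.
\item In~\S\ref{sec5} we obtain $\Phi$ as a limit of rescaled iterates of a lift of~$B$. This is the standard construction for expanding circle maps~\cite{shub}, \cite[\S2.4]{kh}, and indifferent fixed points do it no harm. The conjugacy is also familiar in antiholomorphic dynamics, where $B$ is called a Nielsen map and is handled through expansive coverings~\cite{llmm}, \cite{lmmn}.
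\item In~\S\ref{sec6} we prove singularity by magnifying cross ratios around a point of differentiability. The idea is that of the rigidity theorems of Mostow type, in particular Tukia's~\cite{tukia}; see~\cite{app} for interval maps, and~\cite{okamura} for a recent entropy approach to piecewise-projective conjugacies.
\item Again in~\S\ref{sec6}, we bound the norm of a product of reflections by four traces, and read off the H\"older exponent. Bounding matrices by traces is Burnside's device, and the resulting estimate is known for all irreducible bounded sets of matrices~\cite{bergerwang}, \cite{breuillard}. Related computations of H\"older exponents are in~\cite{panti21} and~\cite{tsouvalas}.
\end{enumerate}

\section{Notation and preliminaries}\label{sec2}

We identify $\Rbb^2$ with $\Cbb$, and the line $\Rbb z$ with the point $\sigma=z/\bar z$ of $S^1$. If the line has slope~$s$, then $\sigma=(1+is)/(1-is)$. Since $s$ is real, the degree of $\sigma$ over $\Qbb(i)$ equals that of $s$ over $\Qbb$, with $\infty$ counted as rational. We simply call it the \newword{degree} of~$\sigma$.

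A real $2\times2$ matrix $A$ acts by $Az=\lambda z+\mu\bar z$ for certain $\lambda,\mu\in\Cbb$, and then $\det A=\abs{\lambda}^2-\abs{\mu}^2$ and $\tr A=2\re\lambda$. Assume $\det A=\pm1$. The action of $A$ on lines is the M\"obius transformation
\[
A*\sigma=\frac{\lambda\sigma+\mu}{\bar\mu\sigma+\bar\lambda}.
\]
These transformations are exactly the boundary maps of the isometries of the disk, and we use the same letter for the matrix and the isometry. Thus $A_a$ is the matrix, unique up to a sign that we fix at will, with eigenlines $\theta_a,\theta_{a+1}$ and eigenvalues $1,-1$.

Let $\norm{A}$ be the euclidean operator norm and $\rho(A)$ the spectral radius. Since $A$ preserves areas, it stretches arclength at $\sigma=z/\bar z$ by the factor
\begin{equation}\label{deriv}
\abs{A'(\sigma)}=\abs{z}^2/\abs{Az}^2\le\norm{A\m}^2=\norm{A}^2.
\end{equation}
The isometry $A$ translates some geodesic along itself by $\ell>0$ if and only if $\rho(A)=e^{\ell/2}$. Indeed, both conditions say that $A$ is conjugate to $w\mapsto e^\ell w$ or to $w\mapsto-e^\ell\bar w$ on the upper halfplane. In this case $A$ has a repelling and an attracting fixed point on $S^1$, and $\abs{A'}=\rho(A)^2$ at the former.

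We write $\Sigma^n$ for the set of products of $n$ elements of $\Sigma$. The \newword{joint spectral radius} is $\rho(\Sigma)=\lim_n\max\set{\norm{A}^{1/n}:A\in\Sigma^n}$.

\begin{definition}\label{integral}
The table $D$ is \newword{integral} if every $A_a$ has integer entries. Its vertices form a \newword{unimodular partition} if they lie in $\Qbb(i)$ and the straight line through any two consecutive ones has an equation $w_1x+w_2y=w_3$, for integers satisfying $w_1^2+w_2^2-w_3^2=1$.
\end{definition}

The second notion is that of~\cite[Definitions~5.4 and~6.1]{panti}, where $(w_1,w_2,w_3)$ appears as a lorentzian unit normal to two consecutive pythagorean triples.

\begin{lemma}\label{unimodular}
Unimodular partitions determine integral tables.
\end{lemma}
\begin{proof}
Given $w_1,w_2,w_3$ for the pair $\theta_a,\theta_{a+1}$, let $Az=iw_3z-i(w_1+iw_2)\bar z$. Then $A$ preserves $\Zbb[i]$, and has trace $0$ and determinant $-1$. The line $\sigma=z/\bar z$ is an eigenline when $\bar z\,Az$ is real, that is, when $w_1\re\sigma+w_2\im\sigma=w_3$. Hence $A=\pm A_a$.
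\end{proof}

\section{Billiard maps}\label{sec3}

The reflection $A_a$ fixes the endpoints of $I_a$, and exchanges $I_a$ with the union of the other arcs. In particular, $B$ is well defined and continuous, and fixes the vertices.

We say that $D$ is \newword{centered} if $0$ is in its interior and $\theta_0=1$. We then write $\theta_a=\exp(2\pi ix_a)$, with $0=x_0<x_1<\cdots<x_m=1$, and let $b:\Rbb\to\Rbb$ be the lift of $B$ through $x\mapsto\exp(2\pi ix)$ that fixes~$0$. Every table can be centered by an isometry. This conjugates $B$ by a smooth diffeomorphism and $\Sigma$ by a fixed matrix, and so does not affect statements (i), (iii), (iv) of Theorem~\ref{main}.

\begin{lemma}\label{expand}
Statement~(i) below holds for centered tables, and~(ii), (iii) for all tables.
\begin{itemize}
\item[(i)] The lift $b$ is a decreasing $C^1$ diffeomorphism, with $b(x_a)=x_a-a$ and $b(x+1)=b(x)-d$. If $x\ne y$, then $\abs{b^n(x)-b^n(y)}\to\infty$.
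\item[(ii)] There is no infinite sequence $K_0,K_1,\ldots$ of nondegenerate arcs, each contained in some $I_a$, such that $B[K_n]=K_{n+1}$ for every $n$.
\item[(iii)] If $B^n(\sigma)=\sigma$ with $n\ge1$, then $\abs{(B^n)'(\sigma)}\ge1$, and equality holds if and only if $\sigma$ is a vertex.
\end{itemize}
\end{lemma}
\begin{proof}
As (ii) and (iii) are invariant under smooth conjugation, we assume that $D$ is centered. Then $l_a$ separates $0$ from $I_a$, so the reflection in $l_a$ is the inversion in a euclidean circle, say of center $c$ and radius $r$, that encloses the interior of $I_a$. Thus $\abs{B'(\sigma)}=r^2/\abs{\sigma-c}^2$ on $I_a$. This is $1$ at the endpoints and exceeds $1$ elsewhere. Hence $B$ is $C^1$ and (iii) holds.

While $\sigma$ runs counterclockwise through $I_a$, its image runs clockwise through the rest of the circle. Therefore $x-b(x)$ increases by $1$ across each of the $m$ arcs, which gives the two identities in~(i).

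Fix $\delta>0$. The function $\abs{b(x+\delta)-b(x)}-\delta$ is continuous, periodic and positive, so it has a minimum $\varepsilon>0$. Since $\abs{b'}\ge1$, every interval of length at least $\delta$ gains at least $\varepsilon$ in length at each application of $b$. This completes~(i). Arcs as in~(ii) would lift to an interval all of whose $b$-iterates have length less than~$1$, so they do not exist.
\end{proof}

A product $A_{a_{n-1}}\cdots A_{a_0}$ is \newword{cyclically reduced} if $a_k\ne a_{k+1}$ for every $k$ modulo~$n$. Whenever indices $a_0,a_1,\ldots$ are given, we write $E_k=A_{a_{k-1}}\cdots A_{a_0}$, with $E_0$ the identity.

\begin{lemma}\label{periodic}
Let $A=A_{a_{n-1}}\cdots A_{a_0}$. There is a periodic trajectory that closes up after hitting $l_{a_0},\ldots,l_{a_{n-1}}$ if and only if this product is cyclically reduced and $\rho(A)>1$. If so, the trajectory has length $\ell=2\log\rho(A)$, and $B^n$ has a fixed point $\sigma$ with $\abs{(B^n)'(\sigma)}=e^\ell$.
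\end{lemma}
\begin{proof}
Consider such a trajectory, of length $\ell$. Consecutive walls are different, because distinct geodesics meet at most once. Applying $E_k\m$ to the $k$th segment, for $k=0,\ldots,n$, lays the segments end to end along one geodesic. As the $n$th segment is the $0$th again, $E_n\m=A\m$ translates this geodesic by $\ell$. Hence $\rho(A)=e^{\ell/2}>1$.

Conversely, let the product be cyclically reduced with $\rho(A)>1$, and let $\sigma,\sigma'$ be its repelling and attracting fixed points. Since $A_a[I_c]\subset I_a$ for $c\ne a$, the matrix $A\m=A_{a_0}\cdots A_{a_{n-1}}$ maps $I_{a_0}$ into itself, and $A$ maps $I_{a_{n-1}}$ into itself. Therefore $\sigma\in I_{a_0}$ and $\sigma'\in I_{a_{n-1}}$. The same applies to the cyclic shifts $E_kAE_k\m$ of our product, so that
\[
\sigma_k=E_k*\sigma\in I_{a_k},\qquad \sigma'_k=E_k*\sigma'\in I_{a_{k-1}}.
\]
It follows that $\sigma_k=B^k(\sigma)$, that $B^n(\sigma)=\sigma$, and that $\abs{(B^n)'(\sigma)}=\rho(A)^2>1$. By Lemma~\ref{expand}(iii), $\sigma$ is not a vertex. Applying this to the cyclic shifts and to their inverses, we see that no $\sigma_k$ or $\sigma'_k$ is a vertex. The geodesic $g_k$ from $\sigma'_k$ to $\sigma_k$ thus enters $D$ through $l_{a_{k-1}}$ and leaves it through $l_{a_k}$. Since $g_{k+1}=A_{a_k}[g_k]$ and $g_n=g_0$, the segments $g_k\cap D$ form the required trajectory.
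\end{proof}

\section{The Lagrange theorem}\label{sec4}

In this section $D$ is integral, and not necessarily centered.

\begin{theorem}\label{lagrange}
A point of $S^1$ has finite $B$-orbit if and only if it has degree $\le2$. Its orbit contains a vertex if and only if it has degree~$1$.
\end{theorem}
\begin{proof}
The map $B$ preserves degrees. A vertex is an eigenline of some $A_a$ for the eigenvalue $\pm1$, and so has degree~$1$. Any other periodic point is an eigenline of an integer matrix, for an eigenvalue whose modulus lies in $(0,1)$, by~\eqref{deriv} and Lemma~\ref{expand}(iii). This eigenvalue is a root of a monic quadratic polynomial over $\Zbb$ and is not an integer. It is thus a quadratic irrational, and the point has degree~$2$. It only remains to prove that every $\sigma$ of degree $\le2$ has a finite orbit.

We may assume that the orbit avoids the vertices. Then $\sigma_n=B^n(\sigma)$ is interior to a unique arc $I_{a_n}$, and $a_{n+1}\ne a_n$. Choose a binary quadratic form $q$, with integer coefficients and discriminant $\Delta>0$, that vanishes on the line $\sigma$. Let $\sigma'$ be the other line on which it vanishes; if $\sigma$ is rational, any other rational line can serve as $\sigma'$. The form $q_n=q\circ E_n\m$ has integer coefficients and discriminant $\Delta$, and vanishes on $\sigma_n$ and on $\sigma'_n=E_n*\sigma'$.

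We claim that $\sigma'_n\notin I_{a_n}$ for infinitely many $n$. If not, for all large $n$ there is a subarc $K_n$ of $I_{a_n}$ with endpoints $\sigma_n,\sigma'_n$. The arcs $B[K_n]$ and $K_{n+1}$ have the same endpoints, and both avoid the interior of $I_{a_n}$. They are therefore equal, contradicting Lemma~\ref{expand}(ii).

So there is an index $a$ such that, for infinitely many $n$, the point $\sigma_n$ is interior to $I_a$ while $\sigma'_n\notin I_a$. Let $u,v$ be integer vectors spanning the lines $\theta_a,\theta_{a+1}$. For these $n$, write
\[
q_n(xu+yv)=r_nx^2+s_nxy+t_ny^2.
\]
The coefficients are integers, and $s_n^2-4r_nt_n=\Delta\det(u,v)^2$. In the coordinate $x/y$ the endpoints of $I_a$ are $\infty$ and $0$. Hence the two roots are finite, nonzero and of opposite signs, that is, $r_nt_n<0$. This leaves finitely many possibilities for $(r_n,s_n,t_n)$, and hence for $\sigma_n$. Some point of the orbit is then repeated.
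\end{proof}

\begin{remark}
Although we do not need it, the Galois criterion of~\cite[Theorem~8.3]{panti} follows too. Call a point of degree $2$ \newword{reduced} if it and its conjugate lie in different arcs. If $\sigma\in I_a$ is reduced then so is $B(\sigma)$, and $I_a$ is the arc containing the conjugate of $B(\sigma)$. Thus $B$ is an injective selfmap of the set of reduced points, which are therefore periodic. Conversely, by the above claim, a cycle of points of degree~$2$ contains a reduced point, and so consists of reduced points.
\end{remark}

\section{Minkowski functions}\label{sec5}

\begin{lemma}\label{limit}
Let $D$ be centered. Then $\varphi(x)=\lim_{n\to\infty}(-d)^{-n}b^n(x)$ defines an increasing homeomorphism of $\Rbb$, which satisfies
\begin{equation}\label{conj}
\varphi(x+1)=\varphi(x)+1,\qquad \varphi(b(x))=-d\,\varphi(x),\qquad \varphi(x_a)=a/m.
\end{equation}
\end{lemma}
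\begin{proof}
By Lemma~\ref{expand}(i), each $\varphi_n=(-d)^{-n}b^n$ is increasing and commutes with $x\mapsto x+1$. The function $g(x)=b(x)+dx$ is periodic, hence bounded, and $\varphi_{n+1}-\varphi_n=(-d)^{-n-1}g\circ b^n$. So the $\varphi_n$ converge uniformly to a continuous nondecreasing $\varphi$ satisfying the first two identities. These and $b(x_a)=x_a-a$ give $\varphi(x_a)-a=-d\,\varphi(x_a)$, which is the third.

Given $x\ne y$, choose $n$ with $\abs{b^n(x)-b^n(y)}\ge1$. Then
\[
d^n\abs{\varphi(x)-\varphi(y)}=\abs{\varphi(b^n(x))-\varphi(b^n(y))}\ge1,
\]
and so $\varphi$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i) and (ii)]
(i) We center $D$. By~\eqref{conj}, $\varphi$ descends to a conjugacy $\Phi$ from $B$ to $T$. All conjugacies are obtained by postcomposing $\Phi$ with the homeomorphisms $H$ that commute with $T$. Such an $H$ has a lift $\pm x+p(x)$, with $p$ continuous of period $1$, and commutation means that $p(-dx)=-d\,p(x)+k$ for some integer $k$. Comparing the oscillations of the two sides gives $\max p-\min p=d(\max p-\min p)$. Hence the solutions are the constants $p=k/m$, and $H(z)=\zeta^kz^{\pm1}$. Note that every conjugacy maps the set of vertices onto $\angles{\zeta}$, whether or not the table is centered.

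(ii) A point $z$ has finite $T$-orbit if and only if it is a root of unity. Its orbit meets $\angles{\zeta}$ if and only if $z^{md^n}=1$ for some $n$. As $m$ and $d$ are coprime, the latter points form the direct sum in the statement. Now apply Lemma~\ref{unimodular} and Theorem~\ref{lagrange}.
\end{proof}

\begin{remark}
One recovers at once the series in~\cite[Theorem~9.4]{panti}. For $x\in[0,1)$, let $y_t$ be the fractional part of $\varphi(b^t(x))$, and let $a_t=\lfloor my_t\rfloor$. By~\eqref{conj}, $a_t$ is the index of the half-open arc $[\theta_a,\theta_{a+1})$ visited at time~$t$. Since $a_t+1-dy_t$ lies in $\bigl((a_t+1)/m,\,1+a_t/m\bigr]$, we have $y_{t+1}=c_t-dy_t$, where $c_t=a_t+1$ if $a_t<a_{t+1}$ and $c_t=a_t$ otherwise. Therefore $\varphi(x)=d\m\sum_{t\ge0}c_t(-d)^{-t}$.
\end{remark}

\section{Singularity and H\"older exponent}\label{sec6}

From now on $D$ is centered. Any two conjugacies differ by an isometry of the circle, so it is enough to study~$\varphi$.

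\begin{proof}[Proof of Theorem~\ref{main}(iii)]
Define $\psi:\Rbb\to S^1\subset\Cbb$ by $\psi(y)=\exp(2\pi i\,\varphi\m(y))$. By~\eqref{conj}, $\psi$ has period~$1$, maps $J_a=[a/m,(a+1)/m]$ bijectively to $I_a$, and satisfies $\psi(-dy)=B(\psi(y))$. Suppose that $\varphi$ has a finite nonzero derivative somewhere. Then $\psi$ has a finite derivative $\kappa\ne0$ at some point~$y$.

Let $K_n\ni y$ be a closed interval whose endpoints are consecutive multiples of $1/(md^n)$. For $0\le k\le n$, the interval $(-d)^kK_n$ has no multiple of $1/m$ in its interior, so $B^k[\psi[K_n]]$ lies in a single arc $I_a$. Hence $B^n$ agrees on $\psi[K_n]$ with a M\"obius transformation. Also, multiplication by $(-d)^n$, followed by an integer translation, gives an affine bijection $L_n$ from $K_n$ to one of $J_0,\ldots,J_{m-1}$, with $\psi\circ L_n=B^n\circ\psi$. We restrict $n$ to an infinite set on which this interval is always the same~$J_a$.

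Take distinct $p_1,\ldots,p_4\in J_a$, and let $z_{j,n}=\psi(L_n\m(p_j))$. Since $L_n\m(p_j)$ is within $d^{-n}$ of $y$, differentiability at $y$ gives
\[
(-d)^n(z_{j,n}-z_{k,n})\longrightarrow\kappa\,(p_j-p_k).
\]
So the cross ratio of $z_{1,n},\ldots,z_{4,n}$ tends to that of $p_1,\ldots,p_4$. On the other hand $B^n(z_{j,n})=\psi(p_j)$, so for every $n$ it equals the cross ratio of $\psi(p_1),\ldots,\psi(p_4)$. Thus $\psi$ preserves cross ratios on $J_a$, and agrees there with a M\"obius transformation. In particular, it has a finite right derivative $\kappa_0\ne0$ at $a/m$.

As $d^2\equiv1\pmod m$, we have $\psi(a/m+d^2t)=B^2(\psi(a/m+t))$. Differentiating from the right at $t=0$ and using Lemma~\ref{expand}(iii), we get
\[
d^2\abs{\kappa_0}=\abs{(B^2)'(\theta_a)}\,\abs{\kappa_0}=\abs{\kappa_0},
\]
which is absurd. Finally, the monotone function $\varphi$ has a finite derivative almost everywhere, and this derivative must be~$0$.
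\end{proof}

For the H\"older exponent we need a bound on products of reflections.

\begin{lemma}\label{trace}
Let $R=\sup\set{\rho(A)^{1/n}:n\ge1,\ A\in\Sigma^n}$. There is a constant $C$ such that
\begin{equation}\label{bound}
\norm{A}\le CR^n\qquad\text{and}\qquad\abs{(b^n)'(x)}\le C^2R^{2n},
\end{equation}
for all $n\ge0$, $A\in\Sigma^n$ and $x\in\Rbb$. Moreover, $R=\rho(\Sigma)$ and $M=2\log R\ge\log d$.
\end{lemma}
\begin{proof}
Clearly $1\le R\le\max_a\norm{A_a}$. The matrices $A_0,A_1$ are traceless and not proportional, so they and the identity $\mathrm{Id}$ are linearly independent. All three preserve the line $\theta_1$, and $A_2$ does not. Hence $\mathrm{Id},A_0,A_1,A_2$ is a basis of the space of real $2\times2$ matrices. The trace form being nondegenerate,
\[
N(X)=\max\bigl\{\abs{\tr X},\abs{\tr(XA_0)},\abs{\tr(XA_1)},\abs{\tr(XA_2)}\bigr\}
\]
is a norm on that space. Since $\abs{\tr X}\le2\rho(X)$, we have $N(A)\le2R^{n+1}$ for $A\in\Sigma^n$. All norms are equivalent, so the first bound in~\eqref{bound} holds. The second follows from it by~\eqref{deriv}.

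The first bound gives $\rho(\Sigma)\le R$, and the inequalities $\rho(A)^k\le\norm{A^k}$ give $R\le\rho(\Sigma)$. The second bound gives $R^2\ge d>1$, because $b^n$ maps $[0,1]$ onto an interval of length $d^n$. Thus only products with $\rho(A)>1$ matter in the definition of~$R$. By cancelling squares and conjugating, such a product becomes a cyclically reduced one, with the same spectral radius and no more factors. Lemma~\ref{periodic} now yields $M=2\log R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(iv)]
Lemma~\ref{trace} gives the formula for $M$, and shows that $R^{2\alpha}=d$. Let $x<y\le x+1$, and let $n\ge0$ be least such that $d^n(\varphi(y)-\varphi(x))\ge1$. By~\eqref{conj} the $\varphi$-images of $b^n(x)$ and $b^n(y)$ are at distance at least~$1$, and hence so are these two points. By~\eqref{bound} we obtain $1\le C^2R^{2n}(y-x)$. Therefore
\[
\varphi(y)-\varphi(x)<d^{1-n}=d\,(R^{-2n})^\alpha\le d\,C^{2\alpha}(y-x)^\alpha.
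\]

Suppose now that $\Phi$ is H\"older continuous of exponent $\beta>0$, and consider any periodic trajectory, of length $\ell$ and with $n$ bounces. By Lemma~\ref{periodic} there is an integer $j$ such that $f=b^n-j$ has a fixed point $x$ with $\abs{f'(x)}=e^\ell$. Let $y_k=f^{-k}(x+1)$. By~\eqref{conj} we have $\abs{\varphi(y_k)-\varphi(x)}=d^{-nk}$. Hence $y_k\to x$, and consequently $\abs{y_{k+1}-x}/\abs{y_k-x}\to e^{-\ell}$. Taking $k$th roots in the H\"older inequality $d^{-nk}\le C'\abs{y_k-x}^\beta$ and letting $k\to\infty$, we get $d^{-n}\le e^{-\beta\ell}$, that is, $\beta\,\ell/n\le\log d$. Passing to the supremum over all periodic trajectories gives $\beta\le\alpha$.
\end{proof}

\begin{remark}
It matters that~\eqref{bound} holds with $R$ itself, and not just with $R+\varepsilon$. In the arXiv version of~\cite[Theorem~10.5]{panti} the exponent $\alpha$ is reached by letting $\varepsilon\to0$ in an estimate whose range of validity depends on~$\varepsilon$. Lemma~\ref{trace} supplies the uniformity that this step requires.
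\end{remark}

\begin{example}
Let $m$ be even and $\theta_a=\zeta^a$. Every wall is at distance $r=\log\cot(\pi/(2m))$ from the origin. Each $A_a$ moves the origin by $2r$, so $\norm{A_a}=e^r$ and $M\le2r$. The trajectory along the common perpendicular of two opposite walls has mean free path $2r$. The best H\"older exponent is therefore
\[
\alpha=\frac{\log(m-1)}{2\log\cot(\pi/(2m))}.
\]
For $m=4$ this is the computation in~\cite[Example~10.6]{panti}, and it returns the value $\log3/(2\log(1+\sqrt2))$ of Boca and Linden~\cite{bocalinden}.
\end{example}

\end{document}
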